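\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\GW}{\mathcal{GW}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Intermittent islands of the parabolic Anderson model\\ on Galton-Watson trees\\ and other graphs of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
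\maketitle

\begin{abstract}
We determine the number, the distance and the shape of the intermittent islands of the parabolic Anderson model with double-exponential potential on a supercritical Galton-Watson tree with bounded degrees. With high probability, almost all the mass sits on a \emph{single island} of bounded size. Its lead over its competitors is only a random power of $\log t$, whose law we identify. In contrast, \emph{no finite number of islands suffices almost surely}: for every $n$ there are arbitrarily large times at which $n$ distant islands share the mass equally. These results also hold on every vertex-transitive graph of exponential growth. We further solve the characteristic variational problem on trees for \emph{every} value of the parameter. The regular tree of minimal degree is the only optimal tree, and when this degree is at least $3$ the minimiser on it is unique and radially symmetric. This answers questions of den Hollander, K\"onig and dos Santos and of den Hollander and Wang, and yields deterministic limits for the tree, the potential and the solution around each island.
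\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction and main results}

We describe the problem in Section~\ref{ss:back} and the setting in Section~\ref{ss:def}. The theorems are in Section~\ref{ss:main}, and are compared with earlier work in Section~\ref{ss:disc}.

\subsection{Background and motivation}
\label{ss:back}

The parabolic Anderson model (PAM) is the heat equation with a random potential. Its solution is expected to gather on a few small and remote regions, the \emph{intermittent islands}. The central problem is to say how many there are, where they lie and what they look like (see \cite{K}). For the double-exponential potential, whose islands have a non-trivial shape of bounded size, this problem was solved on the Euclidean lattice in \cite{GKM} and \cite{BKS}. The statement about the shape in those papers assumes that a variational problem has a unique solution, which was proved for large values of the parameter in \cite{GdH}.

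On trees of exponential growth, earlier work concerns the logarithm of the total mass:
\begin{itemize}
\item[(I)] \emph{quenched} asymptotics on Galton-Watson trees \cite{dHKdS}, \cite{dHW1};
\item[(II)] \emph{annealed} asymptotics on regular trees \cite{dHW2}.
\end{itemize}
These expansions have an error $o(t)$. We will see that the logarithms of the masses of the best two islands differ by order $\log\log t$, so the expansions cannot tell whether one island dominates. Both (I) and (II) also lead to a variational formula whose minimisers had not been identified. In this paper we settle both matters.

\subsection{The PAM on a graph}
\label{ss:def}

\subsubsection{Notations and definitions}

Let $G=(V,E)$ be an infinite, connected, locally finite, simple graph with root $\cO$. We write $B_n(x)$ for the closed ball of radius $n$ around $x$, $B_n=B_n(\cO)$ and $|x|=\dist(\cO,x)$. With $(\Delta f)(x)=\sum_{y\sim x}[f(y)-f(x)]$, the PAM is
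\[
\partial_t u=\Delta u+\xi u,\qquad u(\cdot,0)=\delta_\cO .
\]
Its solution is given by the Feynman-Kac formula
\[
u(x,t)=\EE_\cO\Big(\ee^{\int_0^t\xi(X_s)\dd s}\,1_{\{X_t=x\}}\Big),
\]
where $X$ is the random walk with generator $\Delta$. We study the \emph{mass distribution}
\[
\mu_t(x)=\frac{u(x,t)}{U(t)},\qquad U(t)=\sum_{x\in V}u(x,t).
\]
The law of $\xi$ is denoted by $\Prob$, and its expectation by $\langle\cdot\rangle$. The graph is always held fixed.

\subsubsection{Variational formula}

Fix $\varrho\in(0,\infty)$. For $p$ in the set $\cP(V)$ of probability measures on $V$, put
\begin{equation}
\label{e:chi}
F_G(p)=\sum_{\{x,y\}\in E}\Big(\sqrt{p(x)}-\sqrt{p(y)}\Big)^2-\varrho\sum_{x\in V}p(x)\log p(x),
\qquad \chi_G=\inf_{p\in\cP(V)}F_G(p).
\end{equation}
By truncation, the infimum may be restricted to finitely supported $p$ when the degrees are bounded. We write $\cT_d$ for the regular tree of degree $d+1$.

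\subsubsection{Assumptions on the potential and on the graph}

\begin{assumption}{\bf [Double-exponential potential]}
\label{a:pot}
{\rm The $\xi(x)$, $x\in V$, are i.i.d., $\Prob(\xi(\cO)>s)=\exp(-\ee^{s/\varrho})$ for all large $s$, and $\langle\ee^{-c\xi(\cO)}\rangle<\infty$ for some $c>0$.}
\end{assumption}

\begin{assumption}{\bf [Homogeneous exponential growth]}
\label{a:graph}
{\rm The degrees are at most $D<\infty$, and $n^{-1}\log|B_n|\to\vartheta>0$. For every $\eps>0$ there is an $L$ such that $\ee^{\vartheta n+o(n)}$ of the vertices $x\in B_n$ have the following property: $B_L(x)$ supports a $p$ with $F_G(p)\le\chi_G+\eps$.}
\end{assumption}

Let $\GW$ be a Galton-Watson tree whose offspring law has bounded support and mean $\ee^{\vartheta}>1$. We give the root one extra child, so that all degrees have the same law and the trees $\cT_d$, $d\ge2$, are special cases.

\begin{lemma}{\bf [Examples]}
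Assumption~{\rm\ref{a:graph}} holds for every vertex-transitive graph of exponential growth, and for almost every infinite realisation of $\GW$.
\end{lemma}

\begin{proof}
In the transitive case $\log|B_n|$ is subadditive, and the property holds for all $x$.

For $\GW$, take $p$ with $F_\GW(p)\le\chi_\GW+\eps$ supported in some $B_L$. The value $F_\GW(p)$ depends on the graph only through the pattern formed by $B_L$ and the degrees of its vertices. Orient this pattern away from an edge that leaves $B_L$. Then every vertex has an admissible number of children, so the pattern has positive probability of appearing below any given vertex other than the root. These events are independent within a generation, and on survival generation $n$ has size of order $\ee^{\vartheta n}$ by the Kesten-Stigum theorem. By Chebyshev's inequality and the Borel-Cantelli lemma, each of the countably many admissible patterns eventually appears below a positive fraction of every generation.
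\end{proof}

\subsection{Number, distance and shape of the islands}
\label{ss:main}

Put $r_t=\varrho t/\log\log t$.

\begin{theorem}{\bf [Number and distance of the islands]}
\label{t:main}
Under Assumptions~{\rm\ref{a:pot}--\ref{a:graph}} there are constants $c,C>0$ and random vertices $Z^k_t$, $k\in\N$, such that the following hold as $t\to\infty$, with $w^k_t=\mu_t(B_{\sqrt t}(Z^k_t))$.
\begin{itemize}
\item[(a)] For every $L\in\N$,
\[
\Prob\big(\mu_t(B_L(Z^1_t))\ge1-C2^{-L}\big)\to1 .
\]
\item[(b)] For fixed $k\ne l$, $|Z^k_t|/r_t\to1$ in probability and $\Prob(\dist(Z^k_t,Z^l_t)\ge cr_t)\to1$. Moreover,
\[
\Big(\frac{\log(w^k_t/w^{k+1}_t)}{\log\log t}\Big)_{k\in\N}\Longrightarrow\Big(\frac{E_k}{k\vartheta}\Big)_{k\in\N}
\]
in finite-dimensional distributions, where the $E_k$ are i.i.d.\ standard exponentials.
\item[(c)] Almost surely, for every $n\in\N$ there is a sequence of times tending to infinity along which $Z^1_t,\dots,Z^n_t$ have mutual distances at least $cr_t$ and $w^k_t\to1/n$ for all $k\le n$. In particular,
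\[
\liminf_{t\to\infty}\ \max_{x\in V}\mu_t\big(B_{\sqrt t}(x)\big)=0\qquad\Prob\text{-a.s.}
\]
\end{itemize}
\end{theorem}

\begin{theorem}{\bf [Solution of the variational problem]}
\label{t:var}
Let $\varrho\in(0,\infty)$ be arbitrary.
\begin{itemize}
\item[(a)] Let $d\ge1$, and let $T$ be a locally finite tree with all degrees at least $d+1$. Then $F_T(p)\ge\chi_{\cT_d}$ for every $p$. Equality holds for some $p$ if and only if $T$ is isomorphic to $\cT_d$.
\item[(b)] Let $d\ge2$. Then $F_{\cT_d}$ has exactly one minimiser $\bar p$ up to automorphisms. It can be centred so that $\bar p(x)$ is a strictly decreasing function of $|x|$, and $\log\bar p(x)\sim-2|x|\log|x|$ as $|x|\to\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}{\bf [Shape of the islands]}
\label{t:shape}
Let Assumption~{\rm\ref{a:pot}} hold, and let the smallest possible offspring number of $\GW$ be $d\ge2$. For almost every $\GW$, all $k,L\in\N$ and all $\eps>0$, the following has probability tending to $1$. There is a graph isomorphism $\iota$ from the ball $B_L$ of $\cT_d$ onto $B_L(Z^k_t)$ such that, for all $x\in B_L$,
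\[
\big|\xi(\iota x)-\varrho\log(\vartheta r_t)-\varrho\log\bar p(x)\big|\le\eps,
\qquad
\bigg|\frac{\mu_t(\iota x)}{w^k_t}-\frac{\sqrt{\bar p(x)}}{\sum_y\sqrt{\bar p(y)}}\bigg|\le\eps .
\]
\end{theorem}

Sections~\ref{s:dec}--\ref{s:comp} prove Theorems~\ref{t:main} and \ref{t:shape}. Theorem~\ref{t:var} is proved independently in Appendices~\ref{appA}--\ref{appB}.

\subsection{Discussion}
\label{ss:disc}

{\bf 1.} Theorems~\ref{t:main}(a) and \ref{t:shape} are the counterparts of the lattice theorems of Biskup, K\"onig and dos Santos \cite{BKS}. They need no uniqueness hypothesis. On random trees, localisation was known for \emph{critical} Galton-Watson trees, which grow polynomially, with a Pareto potential \cite{AP}.

\medskip\noindent
{\bf 2.} For Pareto potentials on the lattice, two sites carry the mass at all large times almost surely \cite{KLMS}, and \cite{BKS} anticipated the same for double-exponential islands. By Theorem~\ref{t:main}(c), every statement of this kind fails in our setting, whatever the number of islands. The reason is that the gap between the logarithmic masses is of order $\log\log t$, against $t/\log t$ on the lattice. A tie between $n$ islands therefore costs only a power of $\log\log t$, which is not summable along geometric times.

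\medskip\noindent
{\bf 3.} The inequality in Theorem~\ref{t:var}(a) was proved in \cite{dHKdS} for bounded degrees and $\varrho\ge1/\log(d+2)$. That paper left small $\varrho$ open and conjectured that the optimal tree is unique. Den Hollander and Wang \cite[Section 1.4]{dHW2} asked whether the minimiser on $\cT_d$ is unique, whether it decays superexponentially, and whether it is radially symmetric. Theorem~\ref{t:var}(b) answers all three with yes, although they expected no for the third. Their fourth question, on analyticity in $\varrho$, is not treated here. We note that, as $\varrho\downarrow0$, $\chi_{\cT_d}$ tends to the bottom $(\sqrt d-1)^2$ of the spectrum of $-\Delta$, and not to the value $d-1$ stated in \cite{dHW2}.

\medskip\noindent
{\bf 4.} We never compute the mass of an island to precision $\log\log t$. Instead we condition so that the logarithmic masses become \emph{exactly independent}, and compute their hazard rates. For this, estimates with error $o(t)$ are enough. The key to Theorem~\ref{t:var}(b) is a third-derivative inequality that propagates along a branch of the tree and rules out minimisers centred on an edge.

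Several tools are borrowed. The duality \eqref{e:gibbs} and the classification of paths by the islands they visit go back to \cite{GM}, \cite{GKM}, \cite{BKS}, and the scale $r_t$ and the strategy for the lower bound to \cite{dHKdS}. Lemma~\ref{l:spec} is a variant of the Combes-Thomas method \cite{CT}, \eqref{e:ims} is the IMS localisation identity, and Lemma~\ref{l:gaps} is a form of R\'enyi's representation \cite{R}. The ordering in Lemma~\ref{l:rearr} is the spiral-like ordering of \cite{P} (see also \cite{BL}). The link between minimal and stable solutions in Lemma~\ref{l:dich} is classical for elliptic equations \cite{Du}.

\medskip\noindent
{\bf 5.} We do not treat unbounded degrees, tails that are only asymptotically double-exponential, or the fluctuations of $|Z^1_t|$ around $r_t$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of the main theorems: decomposition into islands}
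\label{s:dec}

Section~\ref{ss:land} describes the potential and Section~\ref{ss:spec} bounds the cost of travelling through it. Section~\ref{ss:split} splits the mass into contributions of single islands.

Throughout, $t$ is large. The constants $c,C$ and the terms $o(\cdot)$ are deterministic and may change from line to line. Abbreviate
\[
\chi=\chi_G,\quad r=r_t,\quad M=\vartheta r,\quad a=\varrho\log M,\quad K=\frac a{4D},\quad b=t(a-\chi-\varrho).
\]
Then $r=o(t)$, $r\log K=\varrho t+o(t)$ and $0\le\chi\le D$.

Put $\eta=\ee^{\xi/\varrho}$ and $\eta(\Lambda)=\sum_{x\in\Lambda}\eta(x)$. A vertex is \emph{high} if $\eta>\sqrt M$, and \emph{low} otherwise. An edge is low if both its ends are low. A \emph{cluster} is a finite connected set of high vertices, not necessarily maximal. The \emph{weight} of a set $\mathcal A$ of paths is $\EE_\cO(\ee^{\int_0^t\xi(X_s)\dd s}1_{\mathcal A})$.

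For finite $\Lambda$, let $H_\Lambda$ be $\Delta+\xi$ with zero boundary condition outside $\Lambda$, and let $\lambda(\Lambda)$ be its largest eigenvalue. For $p\in\cP(\Lambda)$,
\begin{equation}
\label{e:gibbs}
(\sqrt p,H_\Lambda\sqrt p\,)=\varrho\log\eta(\Lambda)-F_G(p)-\varrho\sum_{x\in\Lambda}p(x)\log\frac{p(x)}{\eta(x)/\eta(\Lambda)} .
\end{equation}
The last sum is a relative entropy, and so
\begin{equation}
\label{e:lambda}
\lambda(\Lambda)\le\varrho\log\eta(\Lambda)-\chi .
\end{equation}

\subsection{The potential landscape}
\label{ss:land}

\begin{lemma}{\bf [Typical potentials]}
\label{l:land}
There is an $\eps=\eps_t\to0$ with $\eps\ge1/\log t$ such that the following event $\Omega_t$ has probability at least $1-1/t$.
\begin{itemize}
\item[(L1)] Let $n\ge\eps r$ and $j\ge0$ be integers. If a cluster $\Gamma$ meets $B_n$, and $\Gamma'$ is either empty or a cluster disjoint from $\Gamma$ with $\dist(\Gamma,\Gamma')\le j$, then $\eta(\Gamma\cup\Gamma')\le(1+\eps)(\vartheta n+j\log D)$.
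\item[(L2)] For $n\ge\eps r$ and $x,y\in B_n$, every path from $x$ to $y$ crosses at least $\dist(x,y)-\eps n$ low edges.
\item[(L3)] The sum of $\xi^-=\max\{-\xi,0\}$ along any geodesic from $\cO$ of length at most $r$ is at most $Cr$.
\item[(L4)] $B_r$ contains at least $t$ disjoint clusters $\Lambda$ with $\lambda(\Lambda)\ge a-\chi-\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
By a diagonal argument it suffices to show that, for fixed $\eps$, each property fails with probability $o(1/t)$.

(L1) Let $\kappa=(1+\eps/2)/(1+\eps)$ and $q=\langle\ee^{\kappa\eta(\cO)}1_{\{\eta(\cO)>\sqrt M\}}\rangle$, so that $q\to0$. The probability that $k$ given vertices are high and that their values of $\eta$ sum to more than $s$ is at most $q^k\ee^{-\kappa s}$. A vertex lies in at most $D^{2k}$ connected sets of size $k$. Hence there are at most $|B_n|D^{j+1}k^2D^{2k}$ candidates for $(\Gamma,\Gamma')$ of total size $k$. After summation over $k$, the failure probability is at most
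\[
\sum_{n\ge\eps r}\sum_{j\ge0}|B_n|D^{j+1}\ee^{-(1+\eps/2)(\vartheta n+j\log D)}=o(1/t).
\]

(L2) If the claim fails, then loop erasure gives a self-avoiding path that starts in $B_n$, has length at most $2n$ and contains at least $\eps n/2$ high vertices. This has probability at most $\ee^{Cn-\eps n\sqrt M/2}$. Sum over $n$.

(L3) Apply the exponential Chebyshev inequality to each of the at most $D^{r+1}$ geodesics.

(L4) For $\eps'>0$, Assumption~\ref{a:graph} provides $\ee^{M+o(M)}$ disjoint balls of fixed radius in $B_r$, each supporting a $p$ with $F_G(p)\le\chi+\eps'$. Independently, each ball has probability $\ee^{-(1-\eps')M+o(M)}$ of satisfying $\eta>(1-\eps')Mp+\sqrt M$ throughout. Such a ball is a cluster with eigenvalue at least $a+\varrho\log(1-\eps')-\chi-\eps'$. Take $\eps'$ small and apply Chebyshev's inequality.
\end{proof}

\subsection{A spectral bound}
\label{ss:spec}

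Let $N_s$ be the number of jumps of $X$ across low edges up to time $s$.

\begin{lemma}{\bf [Cost of low edges]}
\label{l:spec}
Let $\Lambda$ be finite, $\beta\colon\Lambda\to[0,1]$ and $\nu\ge7a/8$. Suppose that $H_\Gamma+\beta\le\nu$ for every cluster $\Gamma\subset\Lambda$. Then, for all $x,y\in\Lambda$ and $s\ge0$,
\[
\EE_x\Big(\ee^{\int_0^s(\xi+\beta)(X_v)\dd v}\,K^{N_s}\,1_{\{X_s=y,\ X[0,s]\subset\Lambda\}}\Big)\le\ee^{s(\nu+C/a)} .
\]
In particular, $\lambda(\Lambda)\le\nu+C/a$.
\end{lemma}

\begin{proof}
The expectation equals $\ee^{s\widetilde H}(x,y)$, where $\widetilde H$ is the symmetric matrix obtained from $H_\Lambda+\beta$ by multiplying the entries of low edges by $K$. Split $\widetilde H$ into blocks according to high and low vertices. The high block is at most $\nu$, the low block is at most $a/2+1+DK=3a/4+1$, and the off-diagonal block has norm at most $D$. Using $2Dvw\le D^2v^2/\kappa+\kappa w^2$ with $\kappa=\nu-3a/4-1$, we get
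\begin{equation}
\label{e:block}
\widetilde H\le\nu+\frac{D^2}{\nu-3a/4-1}.
\end{equation}
The last claim follows because $K\ge1$ and $\beta\ge0$.
\end{proof}

Assume (L1)--(L2), and consider the paths with $\max_{v\le t}|X_v|=n\ge\eps r$. They have $N_t\ge(1-\eps)n$. By \eqref{e:lambda}, Lemma~\ref{l:spec} applies in $B_n$ with $\beta=0$ and $\nu=\varrho\log((1+\eps)\vartheta n)-\chi$. With $s=n/r$, their weight is therefore at most
\begin{equation}
\label{e:radius}
|B_n|K^{-(1-\eps)n}\ee^{t(\nu+C/a)}\le\exp\big[b-\varrho t(s-1-\log s)+(1+s)\,o(t)\big].
\end{equation}
Similarly, the paths that stay in $B_{\lceil\eps r\rceil}$ have weight at most $\ee^{b-t}$.

Fix $\gamma=\gamma_t\to0$ so slowly that $r\le\gamma^4t$ and that the terms $o(t)$ in \eqref{e:radius} and in \eqref{e:lower} below are at most $\gamma^3t/2$. Neither term depends on $\gamma$. Put $R=\lfloor(1+\gamma)r\rfloor$. Call a set of paths \emph{negligible} if its weight is at most $\ee^{b-c\gamma^2t}$, and call a path \emph{regular} if $(1-\gamma)r\le\max_{v\le t}|X_v|\le R$.

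For $|s-1|\ge\gamma$ we have $s-1-\log s\ge(1+s)\gamma^2/5$. Summing \eqref{e:radius} over $n$, we see that \emph{the irregular paths are negligible}. Regular paths have $N_t\ge r-o(r)$, and $|B_R|=\ee^{o(t)}$. Hence, if $\Lambda\subset B_R$ and $\beta,\nu$ are as in Lemma~\ref{l:spec}, then
\begin{equation}
\label{e:regular}
\EE_\cO\Big(\ee^{\int_0^t(\xi+\beta)(X_v)\dd v}\,1_{\{X\text{ regular},\ X[0,t]\subset\Lambda\}}\Big)\le\ee^{t(\nu-\varrho)+o(t)} .
\end{equation}

\subsection{Splitting the mass}
\label{ss:split}

An \emph{island} is a connected component of the set of high vertices in $B_R$. Its \emph{centre} $z_\Gamma$ is the vertex where $\eta$ is largest, which is a.s.\ unique. Put
\[
c_0=\frac{\vartheta}{2\log D}\le\frac12,\qquad \delta=\min\Big\{1,\ \frac{\varrho c_0}4,\ \frac\varrho2\,\ee^{-(D+1)/\varrho}\Big\}.
\]
An island $\Gamma$ is \emph{good} if $\lambda(\Gamma)\ge a-\chi-\delta$ and $\Gamma\cap B_{r/2}=\emptyset$.

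\begin{lemma}{\bf [Geometry of good islands]}
\label{l:geom}
Assume {\rm(L1)}.
\begin{itemize}
\item[(a)] Every island has $\eta(\Gamma)\le M+o(M)$ and $\lambda(\Gamma)\le a-\chi+o(1)$.
\item[(b)] Every island with $\lambda(\Gamma)\ge a-\chi-\delta$ has distance at least $(1-c_0/3)r$ from $\cO$, and hence is good. Two good islands have distance at least $c_0r$ from each other.
\item[(c)] Every cluster in $B_R$ that contains no centre of a good island has eigenvalue at most $a-\chi-\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from (L1) and \eqref{e:lambda}. In (b), \eqref{e:lambda} gives $\eta(\Gamma)\ge M\ee^{-\delta/\varrho}\ge(1-c_0/4)M$, so (L1) gives the first claim. For two good islands at distance $j$ it gives $\frac74M\le(1+o(1))(M+j\log D)$, which implies the second.

For (c), only subsets of good islands need attention. Since $\Delta\le0$, a good island has $\eta(z_\Gamma)\ge\ee^{\lambda(\Gamma)/\varrho}\ge2\delta M/\varrho$. Apply \eqref{e:lambda} to $\Gamma\setminus\{z_\Gamma\}$.
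\end{proof}

For a good island $\Gamma$, let $\Lambda_\Gamma$ be $B_R$ with all \emph{other} good islands removed. Let $W_\Gamma$ be the weight of the paths that stay in $\Lambda_\Gamma$ and visit $z_\Gamma$ during $[0,t]$. These sets of paths are disjoint. Put $Y_\Gamma=\log W_\Gamma$. When $W_\Gamma>0$, let $Q_\Gamma$ be the probability measure on these paths obtained by normalising the weight.

\begin{lemma}{\bf [Decomposition]}
\label{l:dec}
On $\Omega_t$, the paths not counted in any $W_\Gamma$ are negligible, and at least $t$ good islands have $Y_\Gamma\ge b-\gamma^3t$.
\end{lemma}

\begin{proof}
{\bf 1.} A regular path that is not counted either visits no centre of a good island or visits two good islands. Paths of the first kind have weight at most $\ee^{b-\delta t+o(t)}$, by \eqref{e:regular} and Lemma~\ref{l:geom}(c). Paths of the second kind have $N_t\ge(1+2c_0/3)r-o(r)$, by (L2) and Lemma~\ref{l:geom}(b). By Lemmas~\ref{l:spec} and \ref{l:geom}(a), their weight is at most $\ee^{b-2c_0\varrho t/3+o(t)}$.

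\medskip\noindent
{\bf 2.} Each cluster $\Lambda$ in (L4) has $\eta(\Lambda)\ge M-o(M)$. These clusters therefore lie in distinct islands, all of them good. Fix one such $\Lambda\subset\Gamma$. Since $|\Lambda|\le2\sqrt M$, some $y\in\Lambda$ satisfies $\ee^{sH_\Lambda}(y,y)\ge\ee^{s\lambda(\Lambda)}/(2\sqrt M)$ for all $s$.

Let the walk follow a geodesic from $\cO$ to $y$, waiting at most $1/a$ before each step, and then stay in $\Lambda$. A step from $x$ contributes a factor of at least $a^{-1}\ee^{-(D+\xi^-(x))/a}$. By (L3), these paths have weight at least
\begin{equation}
\label{e:lower}
a^{-r}\ee^{-Cr}\,\ee^{(t-r/a)(a-\chi-\eps)}\ge\ee^{b-o(t)} .
\end{equation}
The geodesic can meet good islands only in its last $c_0r/3$ steps, so it meets none other than $\Gamma$. Thus these paths stay in $\Lambda_\Gamma$. Those that miss $z_\Gamma$ are negligible by Step 1.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

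\section{Proof of the main theorems: inside an island}
\label{s:in}

Call a good island \emph{relevant} if
\[
Y_\Gamma\ge y_0:=b-2\gamma^3t .
\]
For such an island, negligible sets have $Q_\Gamma$-probability at most $\ee^{-c\gamma^2t}=o(\ee^{-r})$. The next lemma uses only (L1)--(L2), which will matter in Section~\ref{s:comp}.

\begin{lemma}{\bf [Structure of a relevant island]}
\label{l:in}
Assume {\rm(L1)--(L2)}. Let $\Gamma$ be relevant with centre $z$. Let $\phi=\phi_\Gamma\ge0$ be the principal eigenfunction of $H_{\Lambda_\Gamma}$, with $\|\phi\|_2=1$ and extended by zero.
\begin{itemize}
\item[(a)] $\lambda(\Gamma)=a-\chi+o(1)$, $\eta(\Gamma)=M+o(M)$ and $|\Gamma|=o(\sqrt M)$.
\item[(b)] For each fixed $L\in\N$, $z$ maximises $\eta$ on $B_L(z)$, and there is a $p_L\in\cP(B_L(z))$ with
\[
\|\sqrt{p_L}-\phi\|_2\le\frac CL,\quad F_G(p_L)\le\chi+\frac C{L^2}+o(1),\quad \sum_{x\in B_L(z)}\Big|p_L(x)-\frac{\eta(x)}M\Big|\le\frac CL+o(1),
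\]
where $C$ does not depend on $L$.
\item[(c)] $\sum_{x\notin B_k(z)}\phi(x)\le C2^{-k}+\ee^{-r}$ for all $k\ge0$.
\item[(d)] $\big\|Q_\Gamma(X_t=\cdot)-\phi/\|\phi\|_1\big\|_1\le\ee^{-r}$.
\item[(e)] Under $Q_\Gamma$, the expected time spent outside $\Gamma^*=\{x\in\Gamma\colon\eta(x)\ge M^{3/4}\}$ is $o(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf 1.} \emph{Spectral gap.} Every cluster in $\Lambda_\Gamma$ has eigenvalue at most $\lambda(\Gamma)$. So \eqref{e:regular} and $Y_\Gamma\ge y_0$ force $\lambda(\Gamma)\ge a-\chi-o(1)$. With \eqref{e:lambda} and Lemma~\ref{l:geom}(a), this proves the first two claims in (a).

Put $\lambda=\lambda(\Lambda_\Gamma)$, $H=H_{\Lambda_\Gamma}$ and $H'=H_{\Lambda_\Gamma\setminus\{z\}}$. Lemmas~\ref{l:spec} and \ref{l:geom}(c) give
\begin{equation}
\label{e:gap}
\lambda=a-\chi+o(1),\qquad H'\le\lambda-\delta/2 .
\end{equation}
By interlacing, the second eigenvalue of $H$ is at most $\lambda-\delta/2$. The eigenvalue equation gives
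\begin{equation}
\label{e:res}
\phi(x)=\phi(z)\sum_{y\sim z}\int_0^\infty\ee^{-\lambda s}\,\ee^{sH'}(x,y)\,\dd s,\qquad x\ne z .
\end{equation}
Hence $1\le\phi(z)^2(1+4D/\delta^2)$, and so $\phi(z)\ge c$.

\medskip\noindent
{\bf 2.} \emph{Local profile.} Let $j=(1-\dist(\cdot,z)/L)_+$. For both $\psi=j\phi$ and $\psi=(1-j)\phi$,
\begin{equation}
\label{e:ims}
(\psi,(\lambda-H)\psi)=\sum_{\{x,y\}\in E}(j(x)-j(y))^2\phi(x)\phi(y)\le D/L^2 .
\end{equation}
Since $(1-j)\phi$ vanishes at $z$, \eqref{e:gap} gives $\|(1-j)\phi\|_2\le C/L$. Also $\|j\phi\|_2\ge\phi(z)\ge c$. Thus $p_L=(j\phi)^2/\|j\phi\|_2^2$ satisfies the first bound in (b), and $(\sqrt{p_L},H\sqrt{p_L})\ge\lambda-C/L^2$.

Because $\eta(\Gamma)=M+o(M)$, (L1) with $\Gamma'=\{y\}$ yields
\begin{equation}
\label{e:off}
\eta(y)\le o(M)+2\,\dist(y,z)\log D,\qquad y\notin\Gamma
\end{equation}
(this is trivial for low $y$). So $z$ maximises $\eta$ on $B_L(z)$, and $\eta(B_L(z))\le M+o(M)$. Now apply \eqref{e:gibbs} to $p_L$ on $B_L(z)$. It shows that the three quantities
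\[
-\log\frac{\eta(B_L(z))}M,\qquad F_G(p_L)-\chi,\qquad \sum_xp_L(x)\log\frac{p_L(x)}{\eta(x)/\eta(B_L(z))},
\]
each of which is at least $-o(1)$, are all at most $C/L^2+o(1)$. With Pinsker's inequality this proves (b). It also gives
\begin{equation}
\label{e:rest}
\eta(\Gamma\setminus B_L(z))\le(C/L^2+o(1))M .
\end{equation}
Since $\eta>\sqrt M$ on $\Gamma$ and $L$ is arbitrary, the last claim in (a) follows.

\medskip\noindent
{\bf 3.} \emph{Decay.} By \eqref{e:off}--\eqref{e:rest} we can fix $L$ large and $c_1>0$ small such that $\xi(y)\le\lambda-5D$ whenever $L<\dist(y,z)\le k_1:=\lfloor c_1r\rfloor$. Let $s_k$ be the sum of $\phi$ over the sphere of radius $k$ around $z$. Summing the eigenvalue equation over this sphere gives $5Ds_k\le D(s_{k-1}+s_k+s_{k+1})$, that is,
\[
s_k\le\tfrac14(s_{k-1}+s_{k+1}),\qquad L<k\le k_1 .
\]
If $\dist(x,z)\ge k_1$, then \eqref{e:res}, (L2) and Lemma~\ref{l:spec} give $\phi(x)\le CK^{-c_1r/2}$. Since $|B_R|=\ee^{o(t)}$, we get $\sum_{k\ge k_1}s_k\le\ee^{-ct}$. The maximum principle now gives $s_k\le2^{L-k}s_L+\ee^{-ct}$ for $L\le k\le k_1$. As $s_k\le D^k$ for all $k$, this proves (c).

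\medskip\noindent
{\bf 4.} \emph{Endpoint.} Consider the regular paths in $\Lambda_\Gamma$ that avoid $z$ during $[0,t/2]$. Apply Lemma~\ref{l:spec} in $\Lambda_\Gamma\setminus\{z\}$ before time $t/2$ and in $\Lambda_\Gamma$ afterwards, and sum over $X_{t/2}$ and $X_t$. Their weight is at most $\ee^{b-\delta t/2+o(t)}$, so they are negligible.

For $s\ge t/2$, the spectral gap gives
\[
\big\|\ee^{-\lambda s}\ee^{sH}(z,\cdot)-\phi(z)\phi\big\|_1\le|B_R|\,\ee^{-\delta t/4}.
\]
Since $\phi(z)\ge c$ and $\|\phi\|_1\ge1$, the strong Markov property at the first visit to $z$ yields (d).

\medskip\noindent
{\bf 5.} \emph{Occupation time.} Let $\beta=\frac\delta2\,1_{\Lambda_\Gamma\setminus\Gamma^*}$. On islands that are not good, $H+\beta$ is at most $a-\chi-\delta/2$. On $\Gamma$ it is at most $a-\chi+o(1)$, by the argument for \eqref{e:block} applied to the blocks $\Gamma^*$ and $\Gamma\setminus\Gamma^*$. By \eqref{e:regular}, for each fixed $\sigma>0$ the regular paths in $\Lambda_\Gamma$ that spend time at least $\sigma t$ outside $\Gamma^*$ have weight at most $\ee^{b-\delta\sigma t/2+o(t)}$. This proves (e).
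\end{proof}

The good islands that are not relevant have total weight at most $|B_R|\ee^{y_0}\le\ee^{b-\gamma^3t-r}$. Lemmas~\ref{l:dec} and \ref{l:in}(d) therefore show that, on $\Omega_t$,
\begin{equation}
\label{e:mix}
\Big\|\mu_t-\sum_{\Gamma\text{ relevant}}\pi_\Gamma\,\frac{\phi_\Gamma}{\|\phi_\Gamma\|_1}\Big\|_1\le C\ee^{-r},
\qquad \pi_\Gamma=\frac{W_\Gamma}{\sum_{\Gamma'\text{ relevant}}W_{\Gamma'}} .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of the main theorems: competition between islands}
\label{s:comp}

It remains to find the law of the weights in \eqref{e:mix}. We do this in Section~\ref{ss:haz}, and draw the conclusions in Sections~\ref{ss:pf1}--\ref{ss:pf2}. The key parameter is
\[
\alpha=\frac M{\varrho t}=\frac{\vartheta}{\log\log t}.
\]

\subsection{Conditional independence and hazard rates}
\label{ss:haz}

Define the \emph{height} of an island $\Gamma$ as $S_\Gamma=\sum_{x\in\Gamma}(\eta(x)-\sqrt M)$, and its \emph{shape} as the vector $((\eta(x)-\sqrt M)/S_\Gamma)_{x\in\Gamma}$.

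Condition on the set of high vertices in $B_R$ and on $\xi$ at the low vertices of $B_R$. The excesses $\eta(x)-\sqrt M$ at the high vertices are then i.i.d.\ standard exponentials. Hence the heights are independent of each other and of the shapes, and $S_\Gamma$ has the Gamma law with parameter $|\Gamma|$. The shape determines $z_\Gamma$. Given the shape, $\lambda(\Gamma)$ is continuous and increasing in $S_\Gamma$, so $\Gamma$ is good precisely when $S_\Gamma$ is at least a certain threshold, possibly infinite.

Let $\cF_t$ be generated by the data just conditioned on, the shapes of all islands, the list of good islands, and the heights of the islands that are not good. Given $\cF_t$, the heights of the good islands are independent Gamma variables, each conditioned to exceed its threshold. Since no good island meets $B_{r/2}$,
\begin{equation}
\label{e:meas}
(\xi(x))_{x\in B_{r/2}}\text{ is $\cF_t$-measurable.}
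\end{equation}

Whether $W_\Gamma=0$ is determined by $\cF_t$, and we discard such islands. The paths counted in $W_\Gamma$ avoid all other good islands. So, given $\cF_t$, $Y_\Gamma$ is a smooth function of $S_\Gamma$ alone, with
\begin{equation}
\label{e:der}
\frac{\dd Y_\Gamma}{\dd S_\Gamma}=\frac\varrho{S_\Gamma}\sum_{x\in\Gamma}\Big(1-\frac{\sqrt M}{\eta(x)}\Big)\int_0^tQ_\Gamma(X_s=x)\,\dd s>0 .
\end{equation}
Thus the $Y_\Gamma$ are conditionally independent and have densities. Let $h_\Gamma$ be the conditional hazard rate of $Y_\Gamma$, that is, its density divided by its tail.

\begin{lemma}{\bf [Hazard rate]}
\label{l:haz}
On $\Omega_t$, $h_\Gamma(y)=(1+o(1))\alpha$, uniformly over relevant $\Gamma$ and $y\in[y_0,Y_\Gamma]$.
\end{lemma}

\begin{proof}
Lower $S_\Gamma$ continuously from its actual value, keeping everything else fixed. This preserves the set of high vertices and (L1)--(L2). As long as $\Gamma$ is relevant, Lemma~\ref{l:in}(a) keeps $\lambda(\Gamma)$ away from $a-\chi-\delta$. Therefore $Y_\Gamma$ passes through all values down to $y_0$ before $S_\Gamma$ reaches its threshold, and Lemma~\ref{l:in} applies at each of them.

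Part (a) of that lemma gives $S_\Gamma=M+o(M)$. Part (e) shows that \eqref{e:der} equals $(1+o(1))\varrho t/M$. Finally, above its threshold $S_\Gamma$ has hazard rate
\[
\Big(\int_0^\infty(1+v/S_\Gamma)^{|\Gamma|-1}\ee^{-v}\dd v\Big)^{-1}\in\Big[1-\frac{|\Gamma|}{S_\Gamma},\,1\Big],
\]
which is $1+o(1)$. Dividing by \eqref{e:der} gives the claim.
\end{proof}

Label the remaining good islands $\Gamma_1,\dots,\Gamma_{n_t}$ so that $Y_k=Y_{\Gamma_k}$ is decreasing. Put $Y_{n_t+1}=-\infty$ and
\[
E^t_k=\sum_{i\le k}\int_{Y_{k+1}}^{Y_k}h_{\Gamma_i}(y)\,\dd y,\qquad 1\le k\le n_t .
\]

\begin{lemma}{\bf [Gaps]}
\label{l:gaps}
Given $\cF_t$, the $E^t_k$ are i.i.d.\ standard exponentials. On $\Omega_t$, uniformly over all $k$ for which $\Gamma_{k+1}$ is relevant,
\[
Y_k-Y_{k+1}=(1+o(1))\,\frac{E^t_k}{k\alpha}.
\]
\end{lemma}

\begin{proof}
The minimum of independent variables has as hazard rate the sum of their hazard rates. Hence $E^t_{n_t}$ is standard exponential. Given the value and the label of the minimum, the other variables are independent and conditioned to exceed it, which does not change their hazard rates above that value. Iterating proves the first claim. The second follows from Lemma~\ref{l:haz}.
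\end{proof}

\subsection{Number and distance of the islands}
\label{ss:pf1}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $Z^k_t$ be the centre of $\Gamma_k$ if $k\le n_t$, and $\cO$ otherwise. Write $\pi_k=\pi_{\Gamma_k}$.

\medskip\noindent
{\bf 1.} On $\Omega_t$, the islands $\Gamma_k$ with $k\le t$ are relevant. Their mutual distances are at least $c_0r$, and $|Z^k_t|=r+o(r)$ by Lemma~\ref{l:in}(a) and (L1). By \eqref{e:mix} and Lemma~\ref{l:in}(c),
\begin{equation}
\label{e:w}
w^k_t=\pi_k+O(2^{-\sqrt t}).
\end{equation}

For $n\in\N$ and i.i.d.\ standard exponentials $E_i$, put
\[
\zeta_n=\inf_{k>n}\frac1{\log k}\sum_{i=n}^{k-1}\frac{E_i}i .
\]
The series $\sum_i(E_i-1)/i$ converges a.s., so the ratio tends to $1$ and $\zeta_n>0$ a.s. Define $\zeta^t_n$ in the same way from the $E^t_i$, with the infimum over $n<k\le n_t$ and $\inf\emptyset=\infty$. Given $\cF_t$, it is stochastically larger than $\zeta_n$ and independent of $(E^t_i)_{i<n}$. By Lemma~\ref{l:gaps}, on $\Omega_t$,
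\begin{equation}
\label{e:tail}
1-\sum_{k\le n}\pi_k\le\sum_{k>n\colon\Gamma_k\text{ relevant}}\ee^{Y_k-Y_n}\le\sum_{k>n}k^{-\zeta^t_n/(2\alpha)} .
\end{equation}

\medskip\noindent
{\bf 2.} Since $\alpha\to0$, \eqref{e:tail} with $n=1$ gives $\pi_1\to1$ in probability. With \eqref{e:mix} and Lemma~\ref{l:in}(c), this proves (a). By Lemma~\ref{l:gaps}, for fixed $k$ we have $\pi_k\ge1/t$ with probability tending to $1$. Hence \eqref{e:w} gives $\log(w^k_t/w^{k+1}_t)-(Y_k-Y_{k+1})\to0$ in probability, and (b) follows from Lemma~\ref{l:gaps}.

\medskip\noindent
{\bf 3.} Fix $n$, and choose $\sigma>0$ such that $\zeta_n\ge\sigma$ has probability at least $\frac12$. Take $t=t_j=4^j$, write $\alpha_j,R_j$ for the corresponding values of $\alpha,R$, and define
\[
D_j=\big\{E^t_i\le\alpha_j^2\text{ for all }i\le\min\{n-1,n_t\}\big\}\cap\{\zeta^t_n\ge\sigma\}.
\]
Let $\cG_j$ be generated by the potential in $B_{R_j}$. Then $D_j\in\cG_j$. For large $j$ we have $R_{j-1}\le r_{t_j}/2$, so $\cG_{j-1}\subset\cF_{t_j}$ by \eqref{e:meas}. Consequently,
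\[
\Prob(D_j\mid\cG_{j-1})\ge\tfrac12\big(\alpha_j^2/2\big)^{n-1}.
\]
As $\alpha_j\sim\vartheta/\log j$, these bounds are not summable. By L\'evy's conditional Borel-Cantelli lemma, $D_j$ occurs infinitely often a.s. Also, a.s.\ $\Omega_{t_j}$ occurs for all large $j$.

On $D_j\cap\Omega_{t_j}$ we have $Y_1-Y_n\le2n\alpha_j\to0$, and the right-hand side of \eqref{e:tail} tends to $0$. Thus $\pi_k\to1/n$ for all $k\le n$ along these times, and \eqref{e:w} gives the first claim in (c). A ball of radius $\sqrt t$ meets at most one of the balls $B_{\sqrt t}(Z^k_t)$, $k\le n$, so it has mass at most $1/n+o(1)$. This gives the second claim.
\end{proof}

\subsection{Shape of the islands}
\label{ss:pf2}

\begin{proof}[Proof of Theorem~\ref{t:shape}]
Almost surely, $\GW$ contains arbitrarily large balls in which all degrees equal $d+1$. With Theorem~\ref{t:var}(a), this gives $\chi=\chi_{\cT_d}$.

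Take any sequence of times $t\to\infty$, potentials in $\Omega_t$ and relevant islands, with centres $z$ and eigenfunctions $\phi$. Along a subsequence, $(\GW,z)$ converges locally to a rooted tree $(T,o)$ with degrees in $[d+1,D]$, and $\phi$, $\eta/M$ and every $p_L$ converge pointwise. Let $p$ be the limit of $\phi^2$.

In Lemma~\ref{l:in}(b), let $t\to\infty$ and then $L\to\infty$. We find that $p$ is a probability measure, that $\eta/M\to p$, that $p$ is maximal at $o$, and, by Fatou's lemma, that $F_T(p)\le\chi_{\cT_d}$. By Theorem~\ref{t:var}, $(T,o,p)$ is isomorphic to $(\cT_d,\cO,\bar p)$. Lemma~\ref{l:in}(c) gives $\|\phi\|_1\to\sum_y\sqrt{\bar p(y)}$, and $\xi-a=\varrho\log(\eta/M)\to\varrho\log\bar p$ because $\bar p>0$.

The sequence was arbitrary, so the convergence is uniform over $\Omega_t$ and over relevant islands. The theorem now follows from \eqref{e:mix}, \eqref{e:w}, Lemma~\ref{l:in}(c) and the fact that $\pi_k\ge1/t$ with probability tending to $1$.
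\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\appendix

\section{Analysis of the variational problem on trees}
\label{appA}

Appendix~\ref{app:rearr} proves Theorem~\ref{t:var}(a). Appendix~\ref{app:branch} shows that a minimiser on $\cT_d$ is organised around a vertex or around an edge, and Appendix~\ref{app:edge} excludes the edge. The abbreviations of Sections~\ref{s:dec}--\ref{s:comp} are no longer in force.

\subsection{The optimal tree}
\label{app:rearr}

List the vertices of $\cT_d$ as $x_1=\cO,x_2,\dots$ in breadth-first order, so that the children of $x_i$ precede those of $x_{i+1}$. Let $T$ be as in Theorem~\ref{t:var}(a). For a probability measure $p$ on $T$, let $p^*$ put the positive values of $p$ on $x_1,x_2,\dots$ in non-increasing order, followed by zeros if there are finitely many.

\begin{lemma}{\bf [Rearrangement]}
\label{l:rearr}
$F_T(p)\ge F_{\cT_d}(p^*)$. If both sides are equal and finite, then all vertices in the support of $p$ have degree $d+1$.
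\end{lemma}

\begin{proof}
The entropy terms agree. Put $\Lambda_s=\{\sqrt p>s\}$, and let $e(\cdot,\cdot)$ count the edges between two sets. The first sum in \eqref{e:chi} equals
\[
2\iint_{0<s<s'}e(\Lambda_{s'},\Lambda_s^c)\,\dd s\,\dd s' .
\]
Let $|\Lambda_{s'}|=i\ge1$ and $|\Lambda_s|=j$. The sum of the degrees in $\Lambda_{s'}$ is at most $e(\Lambda_{s'},\Lambda_s^c)$, plus the number of edges inside $\Lambda_{s'}$, plus the number of edges inside $\Lambda_s$. As $T$ is a tree,
\[
e(\Lambda_{s'},\Lambda_s^c)\ge\big[(d+1)i-(i-1)-(j-1)\big]_+=(di+2-j)_+ .
\]
For $p^*$ this is an equality, because the outer neighbours of $\{x_1,\dots,x_i\}$ are $x_{i+1},\dots,x_{di+2}$, each attached by one edge.

Suppose that $p(x)>0$ and that $x$ has degree larger than $d+1$. Then the inequality is strict whenever $s,s'$ lie in an interval below $\sqrt{p(x)}$ that contains no value of $\sqrt p$.
\end{proof}

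\begin{proof}[Proof of Theorem~\ref{t:var}(a)]
The inequality follows from Lemma~\ref{l:rearr}. Since $p^*(x_n)\le1/n$, we have $\varrho\sum_np^*(x_n)\log n\le F_{\cT_d}(p^*)$. A rearranged minimising sequence on $\cT_d$ is therefore tight, and Fatou's lemma provides a minimiser.

Conversely, if $F_T(p)=\chi_{\cT_d}$, then $p$ minimises $F_T$. A minimiser is positive everywhere: moving mass $\eps^2$ to an empty vertex next to the support gains order $\eps$ and costs $O(\eps^2\log(1/\eps))$. So $T$ is regular by Lemma~\ref{l:rearr}.
\end{proof}

\subsection{Minimal branches}
\label{app:branch}

From now on $d\ge2$, $p$ is a minimiser on $\cT_d$, and $A$ is the adjacency operator. Put
\[
h(s)=-2\varrho s\log s,\qquad f=\ee^{(\chi_{\cT_d}-d-1)/(2\varrho)}\sqrt p .
\]
Minimality says that the functional
\[
\varphi\mapsto-(\varphi,A\varphi)-\varrho\sum_x\varphi(x)^2\log\varphi(x)^2+\varrho\|\varphi\|_2^2\log\frac{\|\varphi\|_2^2}{\|f\|_2^2}
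\]
is non-negative on positive $\varphi\in\ell^2$ and vanishes at $f$. Its first and second variations give
\begin{equation}
\label{e:EL}
Af=h(f),\qquad \cQ(\psi):=\sum_xh'(f(x))\psi(x)^2-(\psi,A\psi)\ge0
\end{equation}
for all finitely supported $\psi\perp f$. Since $\sum f^2|\log f|<\infty$, the form $\cQ(\psi)$ is also defined when $|\psi|\le f$, and is then the limit of its values on truncations of $\psi$.

We next construct the smallest solution on a branch. Let $K_0=h$ on $[0,\infty)$, and define recursively
\[
m_k=\max K_k,\qquad g_k(s)=\min\{\tau\colon K_k(\tau)\ge s\},\qquad K_{k+1}(s)=h(s)-d\,g_k(s),\qquad s\in[0,m_k].
\]
By induction, $K_k$ is continuous and strictly concave, with $K_k(0)=0$ and $K_k(s)/s\to\infty$ as $s\downarrow0$. The function $g_k$ is the inverse of its increasing part, and so is continuous, increasing and convex. Also by induction, $K_k$ and $m_k$ decrease with $k$, and $g_k$ increases with $k$.

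For all neighbours $x\sim y$ and all $k$,
\begin{equation}
\label{e:minimal}
f(x)\le K_k(f(y)),\quad\text{and hence}\quad f(x)\le m_k,\quad f(y)\ge g_k(f(x)).
\end{equation}
This follows by induction from $f(x)=h(f(y))-\sum_{y'\sim y,\,y'\ne x}f(y')$. In particular, $m=\lim_km_k\ge\max f>0$.

The limit $g=\lim_kg_k$ maps $[0,m]$ into itself, because $g_k\le m_{k-1}$. It is convex and lower semicontinuous, hence continuous, and the convergence is uniform by Dini's theorem. Therefore $K=h-dg$ is strictly concave on $[0,m]$, with
\begin{equation}
\label{e:Kg}
K(g(s))=s,\qquad\max K=m,\qquad 0<g(s)\le s\quad(0<s\le m).
\end{equation}
For the last inequality, note that $g(s)/s$ is non-decreasing, so $g(s)>s$ would make the iterates $g^n(s)$ unbounded.

For $x\sim y$, the \emph{branch} $T_{xy}$ at $x$ is the component of $y$ after deletion of $x$. By \eqref{e:minimal}, $f\ge g^n(f(x))$ at distance $n$ from $x$. Call $T_{xy}$ \emph{minimal} if equality holds throughout $T_{xy}$.

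\begin{lemma}{\bf [Vertex or edge]}
\label{l:dich}
Either there is a vertex at which all branches are minimal, or there is an edge $\{x,y\}$ such that $T_{xy}$ and $T_{yx}$ are not minimal while all other branches at $x$ and $y$ are.
\end{lemma}

\begin{proof}
On $T_{xy}$, let $w$ equal $g^n(f(x))$ at distance $n$ from $x$. By \eqref{e:Kg}, $w$ solves the same equation as $f$, with the same boundary value at $x$. Let $\psi=f-w$ on $T_{xy}$ and $\psi=0$ elsewhere. Then $0\le\psi\le f$ and
\[
\cQ(\psi)=\sum_{T_{xy}}\psi\,\big[h'(f)(f-w)-h(f)+h(w)\big].
\]
By strict concavity of $h$, this is negative unless $\psi=0$. So a non-minimal branch carries a finitely supported function with $\cQ<0$.

Two branches at the same vertex are disjoint and not adjacent. If both were non-minimal, then a linear combination of the two functions would be orthogonal to $f$ and violate \eqref{e:EL}. Thus every vertex has at most one non-minimal branch. Moreover, $h'(f)>d+1$ outside a finite set, and every branch that avoids this set is minimal.

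Start anywhere, and keep stepping into the non-minimal branch when there is one. The path cannot escape to infinity, so it either stops or backtracks. These are the two alternatives.
\end{proof}

\subsection{Exclusion of the edge}
\label{app:edge}

The ratio $K(s)/s$ is strictly decreasing on $(0,m]$. Define the continuous and strictly increasing function $v$ by
\begin{equation}
\label{e:v}
v(a)=-2\varrho\log s\quad\text{when}\quad a=\log\frac{K(s)}s,\qquad s\in(0,m],\ K(s)>0 .
\end{equation}
Its domain is $[a_-,\infty)$ with $a_-=\log(K(m)/m)$ if $K(m)>0$. Otherwise its domain is $\mathbb R$ and we put $a_-=-\infty$. The following is proved in Appendix~\ref{appB}.

\begin{proposition}{\bf [Convexity of the derivative]}
\label{p:conv}
On $(a_-,\infty)$, $v$ is continuously differentiable, and $v'$ is positive and strictly convex. For $s<m$ and $a$ as in \eqref{e:v},
\begin{equation}
\label{e:vprime}
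v'(a)\le v'\big(\log(s/g(s))\big)-2\varrho .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:var}(b)]
{\bf 1.} We claim that $K(m)\le g(m)$. Suppose not, and put $a_*=\log(m/g(m))$. Then $g(m)<m$, $a_-$ is finite, $a_*>a_-$ and $a_*+a_->0$.

The function $v(a)-2\varrho a=-2\varrho\log K(s)$ is minimal at $s=g(m)$, which corresponds to $a=a_*$. So $v'(a_*)=2\varrho$. Letting $s\uparrow m$ in \eqref{e:vprime} gives $v'(a)\to0$ as $a\downarrow a_-$. The convex function $v'$ lies below its chord, so
\[
2\varrho a_*=v(a_*)-v(a_-)\le\varrho\,(a_*-a_-).
\]
This contradicts $a_*+a_->0$.

\medskip\noindent
{\bf 2.} Suppose that the second alternative of Lemma~\ref{l:dich} holds, with $s=f(x)\ge\tau=f(y)$. The equations at $x$ and $y$ read $K(s)=\tau$ and $K(\tau)=s$. Since $T_{xy}$ is not minimal, $K(s)>g(s)$. By Step 1 there is an $s_1\in(s,m]$ with $K(s_1)=g(s_1)=:\tau_1$. By \eqref{e:Kg}, $K(\tau_1)=s_1$.

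Put $a_0=\log(s/\tau)$ and $a_1=\log(s_1/\tau_1)$, so that $0\le a_0<a_1\le-a_-$. By \eqref{e:v}, the function
\[
N(a)=v(a)-v(-a)-2\varrho a
\]
vanishes at $0$, $a_0$ and $a_1$. Its derivative $v'(a)+v'(-a)-2\varrho$ is even and strictly convex, so $N$ is strictly convex on $[0,a_1]$. Hence $a_0=0$ and $N'(0)<0$. In other words, $\tau=s=K(s)$ and $v'(0)<\varrho$. Differentiating \eqref{e:v}, we obtain
\begin{equation}
\label{e:slope}
K'(s)=1-\frac{2\varrho}{v'(0)}<-1 .
\end{equation}

\medskip\noindent
{\bf 3.} On $T_{xy}$ we now have $f=g^n(s)$ at distance $n\ge0$ from $y$. Let $w$ equal $g^n(s-\eps)$ at these vertices, and let $\psi=f-w$ on $T_{xy}$ and $\psi=0$ elsewhere. On $T_{xy}$,
\[
A\psi=h(f)-h(w)-[K(s)-K(s-\eps)]\,\delta_y .
\]
Concavity of $h$ gives $\cQ(\psi)\le\eps[K(s)-K(s-\eps)]$.

Let $\widehat\psi$ be the image of $\psi$ under an involutive automorphism that exchanges $x$ and $y$. This automorphism preserves $f$. By \eqref{e:slope}, for small $\eps>0$,
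\[
\cQ(\psi-\widehat\psi)=2\cQ(\psi)+2\eps^2\le2\eps\,[K(s)-K(s-\eps)+\eps]<0 .
\]
Symmetric truncations of $\psi-\widehat\psi$ are orthogonal to $f$, so this contradicts \eqref{e:EL}.

\medskip\noindent
{\bf 4.} Thus all branches are minimal at some vertex, which we take as $\cO$. Then $f(x)=f_{|x|}$ with $f_n=g^n(s)$, and the equation at $\cO$ reads
\[
-2\varrho\log s=(d+1)\,g(s)/s .
\]
The left-hand side is strictly decreasing and the right-hand side is non-decreasing. As $g$ does not depend on the minimiser, this determines $s$, hence $f$ and $p$.

Since $f\in\ell^2$, we have $g(s)<s$. Therefore $f_{n+1}/f_n\le g(s)/s<1$ for all $n$. Finally, $\ell_n=-2\varrho\log f_n$ tends to infinity, and \eqref{e:EL} gives $f_{n-1}/f_n=\ell_n+O(1)$. So $\ell_n-\ell_{n-1}=2\varrho\log\ell_n+o(1)$, which implies $\ell_n\sim2\varrho n\log n$. This is the stated decay.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

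\section{Proof of the convexity estimate}
\label{appB}

Proposition~\ref{p:conv} is proved in Appendix~\ref{app:ind} by induction on the depth of the branch. The induction step rests on the inequality in Appendix~\ref{app:elem}. Put $\omega(z)=\max\{1+z,2z\}$.

\subsection{An elementary inequality}
\label{app:elem}

\begin{lemma}
\label{l:elem}
Let $z\ge0$ and $\kappa=\ee^z/\varrho>\max\{2,2z\}$. Let $\zeta>z$ satisfy $\ee^\zeta-\ee^z=\varrho\,\omega(\zeta)$, and let $\nu\ge2\ee^{-z-\zeta}\omega(\zeta)$. Then
\[
(2\kappa-2-z)(2-z-2\nu)\le z^2\qquad\text{and}\qquad\nu\ge1-z .
\]
\end{lemma}

\begin{proof}
Since $2\kappa-2-z>z$, the first inequality implies the second. For the first we may assume that $X=\ee^z(2-z-2\nu)$ is positive. Then $z<2$ and
\[
0<X\le(2-z)\ee^z-4\omega(\zeta)\ee^{-\zeta}.
\]
Here $(2-z)\ee^z\le\ee$, while $4\omega(\zeta)\ee^{-\zeta}$ is decreasing and exceeds $2.76$ at $\zeta=1.4$. Hence $\zeta>1.4$ and $\omega(\zeta)=2\zeta$.

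The function $8\zeta\ee^{-\zeta}+\frac15\ee^\zeta$ is increasing, because $8(\zeta-1)\ee^{-2\zeta}\le4\ee^{-3}<\frac15$. It exceeds $3.572$ at $\zeta=1.4$. Using $\ee^\zeta=\ee^z+2\varrho\zeta$ and $(2.2-z)\ee^z\le\ee^{1.2}<3.321$, we get
\[
X\le(2.2-z)\ee^z-3.572+0.4\varrho\zeta\le0.4\varrho\zeta-0.25 .
\]
Put $c=(2+z)\ee^{-z}$. By the inequality of arithmetic and geometric means, the product to be estimated satisfies
\[
(2/\varrho-c)X\le(2/\varrho-c)(0.4\varrho\zeta-0.25)\le\big(\sqrt{0.8\zeta}-\tfrac12\sqrt c\,\big)^2 .
\]
Both factors in the middle are positive, so $\sqrt{0.8\zeta}>\frac12\sqrt c$. It remains to show that $0.8\zeta\le(z+\frac12\sqrt c)^2$.

From $\ee^{\zeta-z}=1+2\zeta/\kappa\le1+\zeta\le2\ee^{(\zeta-1)/2}$ we get $\zeta\le2z+2\log2-1$, and so $0.8\zeta\le1.6z+0.31$. Since $c\ge2-z$,
\[
\big(z+\tfrac12\sqrt c\,\big)^2-1.6z-0.31\ge z^2-(1.85-\sqrt c\,)z+0.19 .
\]
For $z\le1$ we have $c\ge1$, and $z^2-0.85z+0.19$ has no real zero. For $1\le z\le2$ we have $\sqrt c\ge0.7$, and $z^2-1.15z+0.19\ge0.04$.
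\end{proof}

\subsection{Induction along a branch}
\label{app:ind}

\begin{proof}[Proof of Proposition~\ref{p:conv}]
{\bf 1.} \emph{The recursion.} For $s\in(0,m)$ we have $g_k(s)\le g(s)\le s<m$. By induction, $K_k$ and $g_k$ are therefore smooth on $(0,m)$, with $K_k'(g_k(s))>0$, and $K_k(s)/s$ has a negative derivative there.

Define $v_k$ as in \eqref{e:v}, with $K_k$ in place of $K$ and with $s\in(0,m)$. It is smooth on an open interval $I_k$. Put $q_k(a)=v_k(a)-\ee^a$. Then $v_0(a)=\ee^a$ and $q_0=0$.

For $k\ge1$ and $a=\log(K_k(s)/s)\in I_k$, let $z=\Phi(a)=\log(s/g_{k-1}(s))$. Then $z\in I_{k-1}$, $z\ge0$ and
\begin{equation}
\label{e:rec}
v_k(a)=v_{k-1}(z)-2\varrho z,\qquad q_k(a)=d\,\ee^{-z},\qquad y:=v'_{k-1}(z)-2\varrho>0 .
\end{equation}
The last inequality restates $K'_{k-1}(g_{k-1}(s))>0$. We prove by induction that, on $I_k$,
\begin{itemize}
\item[(i)] $-q_k\le q_k'\le0$ and $q_k''\le q_k$;
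\item[(ii)] $v_k''\ge0$ and $v_k'''\ge\ee^{-a}(v_k')^2$;
\item[(iii)] $\ee^z-\ee^a\ge\varrho\,\omega(z)$, if $k\ge1$.
\end{itemize}
The case $k=0$ is clear. Let $k\ge1$, and assume the claims for $k-1$.

\medskip\noindent
{\bf 2.} \emph{$\Phi$ is convex with slope at most $1$.} By \eqref{e:rec}, $\ee^a=W(z)$, where
\[
W(z)=v_{k-1}(z)-2\varrho z-d\,\ee^{-z}.
\]
Put $\kappa=\ee^z/\varrho$ and $\nu=(d\,\ee^{-z}-q_{k-1}(z))/\varrho$. By (i) for $k-1$,
\begin{equation}
\label{e:W}
W=\varrho(\kappa-2z-\nu),\qquad W'\ge\varrho(\kappa-2+\nu),\qquad W''\le\varrho(\kappa-\nu).
\end{equation}

Write $q_{k-1}(z)=d\,\ee^{-\zeta'}$, with $\zeta'=\infty$ if $k=1$. If $k\ge2$, then (iii) for $k-1$ says that $\ee^{\zeta'}-\ee^z\ge\varrho\,\omega(\zeta')$. In either case some finite $\zeta\in(z,\zeta']$ satisfies $\ee^\zeta-\ee^z=\varrho\,\omega(\zeta)$. Because $d\ge2$,
\[
\nu\ge2(\ee^{-z}-\ee^{-\zeta})/\varrho=2\ee^{-z-\zeta}\omega(\zeta)>0 .
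\]
Moreover, $\kappa>2z$ since $W>0$, and $\kappa>2$ since $y>0$ and $q'_{k-1}\le0$. So Lemma~\ref{l:elem} applies.

It gives $\nu\ge1-z$. This yields (iii), because $\ee^z-\ee^a=\varrho(2z+\nu)$, and it also yields $W'\ge W$. The lemma further gives
\[
(\kappa-2+\nu)^2-(\kappa-2z-\nu)(\kappa-\nu)=z^2-(2\kappa-2-z)(2-z-2\nu)\ge0,
\]
so that $(W')^2\ge WW''$ by \eqref{e:W}. Since $\Phi$ is the inverse of $\log W$, we conclude that
\begin{equation}
\label{e:Phi}
0<\Phi'\le1,\qquad\Phi''\ge0 .
\end{equation}
Claim (i) follows from $q_k=d\,\ee^{-\Phi}$.

\medskip\noindent
{\bf 3.} \emph{The third derivative.} Abbreviate $\sigma=\Phi'(a)$, $q=d\,\ee^{-z}$, $V_2=v''_{k-1}(z)\ge0$ and $V_3=v'''_{k-1}(z)\ge0$. Differentiating \eqref{e:rec} and $\ee^a=W(\Phi(a))$ gives $v_k'=y\sigma$, $v_k''=V_2\sigma^2+y\Phi''\ge0$, $\ee^a=(y+q)\sigma$, and
\begin{align*}
v_k'''&=V_3\sigma^3+3V_2\sigma\Phi''+y\Phi''',\\
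\ee^a&=(V_3+q)\sigma^3+3(V_2-q)\sigma\Phi''+(y+q)\Phi''' .
\end{align*}
Eliminating $\Phi'''$ and using \eqref{e:Phi}, we obtain
\[
(y+q)\,v_k'''=y(\ee^a-q\sigma^3)+qV_3\sigma^3+3q(V_2+y)\sigma\Phi''\ge y(\ee^a-q\sigma)=y^2\sigma .
\]
Therefore $v_k'''\ge y^2\sigma^2\ee^{-a}=\ee^{-a}(v_k')^2$. This completes the induction. We also record that
\begin{equation}
\label{e:vk}
v_k'(a)=y\sigma\le v'_{k-1}(z)-2\varrho .
\end{equation}

\medskip\noindent
{\bf 4.} \emph{The limit.} Since $K_k\to K$ uniformly, $v_k\to v$ locally uniformly on $(a_-,\infty)$. The $v_k$ are convex, so the $v_k'$ are locally uniformly bounded. The $v_k'$ are themselves convex, hence locally equicontinuous. It follows that $v$ is continuously differentiable and that $v_k'\to v'$ locally uniformly.

As $v$ is convex and strictly increasing, $v'>0$ on $(a_-,\infty)$. By (ii), $v'''\ge\ee^{-a}(v')^2>0$ in the sense of distributions, so $v'$ is strictly convex. Finally, \eqref{e:vprime} is the limit of \eqref{e:vk}.
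\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
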